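\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\seq}{\subseteq}
\newcommand{\defn}[1]{\textsl{#1}}

\title[Gray codes for supersolvable arrangements: a short proof]{Gray codes for supersolvable arrangements \\ and their lattice quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brenner, Cardinal, McConville, Merino, and M\"utze (\textit{European J.\ Combin.}, 2026) proved two theorems about supersolvable hyperplane arrangements.
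The graph of regions has a Hamiltonian cycle, and for a canonical base region, the cover graph of every quotient of the lattice of regions has a Hamiltonian path.
We give a short, self-contained proof of both.
The regions are partitioned into chains, and we observe that the chain through~$x$ runs from~$x\meet a$ to~$x\join b$, where $a$ and~$b$ are two fixed regions.
The zigzag construction of Steinhaus, Johnson, and Trotter needs only this fact and two identities between the operations $x\mapsto x\meet a$ and $x\mapsto x\join b$.
These properties pass to every homomorphic image of the lattice, so no analysis of congruence classes is required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Combinatorial generation and the zigzag method}

A \defn{Gray code} for a family of combinatorial objects is a list that contains each object once, and in which neighbors differ by a small change.
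Equivalently, it is a Hamiltonian path in the graph whose edges are the permitted changes; see the survey~\cite{Mut23}.
The Steinhaus-Johnson-Trotter algorithm~\cite{Ste64,Joh63,Tro62} produces such a list for the permutations of $[n]:=\{1,\ldots,n\}$ under adjacent transpositions.
It takes the list for~$[n-1]$ and sweeps the value~$n$ through each of its entries, reversing the direction after every sweep.
Hartung, Hoang, M\"utze, and Williams~\cite{HHMW22} turned this \defn{zigzag method} into a general framework.

\subsection{Hyperplane arrangements and lattice quotients}

Permutations correspond to the regions of the braid arrangement, and adjacent transpositions to the edges of its graph of regions.
For any arrangement~$\cH$, the graph of regions~$G(\cH)$ is the cover graph of a poset~$P(\cH,R_0)$, which depends on the choice of a base region~$R_0$.
Bj\"orner, Edelman, and Ziegler~\cite{BEZ90} showed that this poset is a lattice if $\cH$ is supersolvable and $R_0$ is canonical (all terms are defined in Section~\ref{sec:background}).
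Examples are the weak orders of types~$A$ and~$B$.
Their quotients include the Tamari lattices of both types, and the cover graphs of these quotients are the skeletons of polytopes called quotientopes~\cite{PS19,PPR23}.

Hoang and M\"utze~\cite{HM21} used the zigzag method to find Hamiltonian paths for all quotients of the weak order of type~$A$.
Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze~\cite{CHMMM23} extended this to quotients of acyclic reorientation lattices of chordal graphs.
Brenner, Cardinal, McConville, Merino, and M\"utze~\cite{BCMMM26} then treated all supersolvable arrangements.

\subsection{Our results}

We give a simpler proof of the two main theorems of~\cite{BCMMM26}.
The first of them was found independently by K\"orber, Schnieders, Stricker, and Walizadeh~\cite{KSSW25}.

\begin{theorem}[\cite{BCMMM26,KSSW25}]
\label{thm:cycle}
For every supersolvable arrangement~$\cH$ of rank~$n\geq 2$, there is a Hamiltonian cycle in~$G(\cH)$, and its length is even.
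\end{theorem}

\begin{theorem}[\cite{BCMMM26}]
\label{thm:quotient}
If $R_0$ is a canonical region of a supersolvable arrangement~$\cH$, and $\equiv$ is any lattice congruence on $L:=P(\cH,R_0)$, then there is a Hamiltonian path in the cover graph of~$L/{\equiv}$.
\end{theorem}

The idea is visible in the weak order on permutations of~$[n]$.
Consider
\[ a:=(n-1,\ldots,2,1,n) \quad\text{and}\quad b:=(n,1,2,\ldots,n-1). \]
Moving the value~$n$ to the right end of a permutation~$x$ gives~$x\meet a$, and moving it to the left end gives~$x\join b$.
A sweep of~$n$ is therefore the interval~$[x\meet a,x\join b]$.
This description mentions only meets and joins, so it makes sense in every quotient, and there the zigzag method can be run unchanged.

\subsection{Relation to earlier proofs}

The proof of Theorem~\ref{thm:quotient} in~\cite{BCMMM26} partitions the regions into paths called fibers, and it describes all edges between two neighboring fibers~\cite[Lemma~11]{BCMMM26}.
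It then tracks how contracting one edge of the resulting ladder forces the contraction of others.
This shows that congruence classes project onto congruence classes, and that either all fibers collapse to a point or none does~\cite[Prop.~16]{BCMMM26}.
Finally, a description of the covers in a quotient lattice~\cite[Lemma~5]{BCMMM26} leads back to the cover graph.
The special cases in~\cite{HM21,CHMMM23} were also proved by studying how congruence classes meet the fibers.

Our proof contains none of these steps.
They are replaced by Lemma~\ref{lem:image}, which rests on the textbook fact that a surjective lattice homomorphism maps intervals onto intervals.
For Theorem~\ref{thm:cycle} the saving is smaller: the construction is that of~\cite{BCMMM26,KSSW25}, but all the geometry is contained in one short computation (Lemma~\ref{lem:fiber}).

The other ingredients are known.
The structure of the fibers is due to~\cite{BEZ90}, and it is a real counterpart of Terao's fibration theorem~\cite{Ter86}.
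The sign patterns at the ends of the fibers are also used in~\cite{KSSW25}.
Traversing the fibers in alternating directions is the standard lifting step; see~\cite[Lemma~15]{BCMMM26} and the general formulation by Backman, Hoang, and Poliakova~\cite[Prop.~7]{BHP26}.
The maps $x\mapsto x\meet a$ and $x\mapsto x\join b$ are analogues of the parabolic projections, whose interaction with congruences was studied by Reading~\cite[Sec.~6]{Rea04}.
Our contribution is to state the hypothesis of the lifting step in terms of these two maps, in a form that is inherited by quotients.

\subsection{Outline of the paper}

Section~\ref{sec:background} collects the definitions and describes the fibers.
Section~\ref{sec:proofs} introduces zigzag pairs and uses them to prove both theorems.

\section{Background and terminology}
\label{sec:background}

\subsection{Partial orders and lattices}

All posets are finite.
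The \defn{cover graph} of a poset~$P$ has an edge between~$x$ and~$y$ whenever $x<y$ and no element lies strictly between them.
We write $x^\downarrow:=\{z\mid z\leq x\}$, $x^\uparrow:=\{z\mid z\geq x\}$, and $[x,y]:=x^\uparrow\cap y^\downarrow$.
The cover graphs of these three subposets are induced subgraphs of the cover graph of~$P$.
In particular, if $[x,y]$ is a \defn{chain}, i.e., totally ordered, then it forms a path from~$x$ to~$y$ in the cover graph of~$P$.
A single vertex counts as a path.

The \defn{meet}~$x\meet y$ and the \defn{join}~$x\join y$ are the greatest lower bound and the least upper bound of~$x$ and~$y$, and $P$ is a \defn{lattice} if they always exist.
A \defn{homomorphism} between lattices is a map that preserves meets and joins, and hence also the order.
A \defn{lattice congruence} on a lattice~$L$ is an equivalence relation~$\equiv$ that is compatible with meets and joins.
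Its classes form the \defn{quotient lattice}~$L/{\equiv}$, and sending each element to its class is a surjective homomorphism $L\to L/{\equiv}$.

\subsection{Hyperplane arrangements and the poset of regions}

An \defn{arrangement}~$\cH$ is a finite nonempty set of linear hyperplanes in~$\R^k$, and its \defn{rank} is the codimension of their intersection.
The components of the complement of the hyperplanes are the \defn{regions}.
A region is determined by the side of each hyperplane on which it lies.
Two regions are adjacent in the \defn{graph of regions}~$G(\cH)$ if exactly one hyperplane separates them.

Given a base region~$R_0$, we identify every region with the set of hyperplanes that separate it from~$R_0$.
The \defn{poset of regions}~$P(\cH,R_0)$ is this family of subsets of~$\cH$, ordered by inclusion~\cite{Ede84}.
Its minimum is $R_0=\emptyset$, and its maximum is $-R_0=\cH$.
If $X\seq Y$ are regions, then a generic segment from~$X$ to~$Y$ crosses precisely the hyperplanes of~$Y\setminus X$, one at a time.
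Hence the cover graph of~$P(\cH,R_0)$ is~$G(\cH)$, and $|X|$ is the distance from~$R_0$ to~$X$.
So the poset is obtained by directing~$G(\cH)$ away from~$R_0$, which is how it is defined in~\cite{BCMMM26}.

\subsection{Supersolvable arrangements}

A \defn{splitting} of an arrangement~$\cH$ of rank~$n\geq 2$ is a partition $\cH=\cH_0\cup\cH_1$ such that $\cH_0$ has rank~$n-1$, and the intersection of any two distinct hyperplanes of~$\cH_1$ lies in a hyperplane of~$\cH_0$.
As in~\cite{BCMMM26}, we use the characterization~\cite[Thm.~4.3]{BEZ90} as the definition:
an arrangement is \defn{supersolvable} if its rank is at most~2, or if it has a splitting in which $\cH_0$ is supersolvable.
The \defn{fiber} over a region~$Q$ of~$\cH_0$ is the set of regions of~$\cH$ contained in~$Q$.

\begin{lemma}
\label{lem:fiber}
Let $\cH=\cH_0\cup\cH_1$ be a splitting, and let $\ell:=|\cH_1|$.
The two sides of each hyperplane in~$\cH_1$ can be labeled positive and negative so that the following holds.
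For every region~$Q$ of~$\cH_0$ there is an ordering $H_1,\ldots,H_\ell$ of~$\cH_1$ such that the fiber over~$Q$ consists of regions $Q_0,\ldots,Q_\ell$, where $Q_i$ is on the negative side of $H_1,\ldots,H_i$ and on the positive side of $H_{i+1},\ldots,H_\ell$.
\end{lemma}

In particular, the fiber induces the path $(Q_0,\ldots,Q_\ell)$ in~$G(\cH)$.

\begin{proof}
For each $H\in\cH$ choose a linear form~$f_H$ with kernel~$H$.
As $\cH_0$ has smaller rank than~$\cH$, some vector~$v$ lies in all hyperplanes of~$\cH_0$ but not in all hyperplanes of~$\cH_1$.
For distinct $H,H'\in\cH_1$, there is $H''\in\cH_0$ containing~$H\cap H'$.
Then $f_{H''}=\lambda f_H-\mu f_{H'}$, where $\lambda,\mu\neq 0$ because $H''\notin\{H,H'\}$.
Evaluating at~$v$ gives
\[ \lambda f_H(v)=\mu f_{H'}(v). \]
Since one of the values $f_H(v)$, $H\in\cH_1$, is nonzero, all of them are, and we may assume that the forms were scaled so that all of them equal~1.
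We label the sides of~$H$ by the sign of~$f_H$.
The equation now says $\lambda=\mu$, so the kernel of $f_H-f_{H'}$ is~$H''$, which is disjoint from~$Q$.
As $Q$ is connected, we can order~$\cH_1$ so that $f_{H_1}<\cdots<f_{H_\ell}$ throughout~$Q$.
On every region in the fiber, the negative forms are therefore an initial segment of this ordering.
Every initial segment occurs, because adding~$tv$, $t\in\R$, to a point of~$Q$ keeps it in~$Q$ and adds~$t$ to each of the $\ell$ distinct values.
\end{proof}

\subsection{Canonical regions}
\label{sec:canonical}

In rank at most~2, all regions are \defn{canonical}.
A region~$R_0$ of a supersolvable arrangement of larger rank is \defn{canonical} if
\begin{enumerate}[label=($*$),leftmargin=10mm]
\item there is a splitting with $\cH_0$ supersolvable such that $R_0$ is an end vertex of the fiber over a canonical region of~$\cH_0$.
\end{enumerate}
Canonical regions exist by Lemma~\ref{lem:fiber} and induction.
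Condition~($*$) also holds for every region~$R_0$ in rank~2.
Indeed, we may view such an arrangement as a set of lines through the origin of a plane, and let $\cH_0$ consist of one of the two lines that bound~$R_0$.

If $R_0$ is canonical, then $P(\cH,R_0)$ is a lattice~\cite[Thm.~4.6]{BEZ90}.
This fact is presupposed by the statement of Theorem~\ref{thm:quotient}, and we do not use it for Theorem~\ref{thm:cycle}.

\section{Proofs of Theorems~\ref{thm:cycle} and~\ref{thm:quotient}}
\label{sec:proofs}

\subsection{Zigzag pairs}

Let $a,b$ be elements of a poset~$P$ such that
\[ d(x):=x\meet a \quad\text{and}\quad u(x):=x\join b \]
exist for all~$x\in P$.
The maps~$d$ and~$u$ (`down' and `up') preserve the order and satisfy $d(x)\leq x\leq u(x)$.
Moreover, $d$ fixes every element of~$a^\downarrow$, and $u$ fixes every element of~$b^\uparrow$.
We call $(a,b)$ a \defn{zigzag pair} if for all~$x\in P$ we have:
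\begin{enumerate}[label=(Z\arabic*),leftmargin=12mm]
\item $d(u(x))=d(x)$ and $u(d(x))=u(x)$;
\item the interval $[d(x),u(x)]$ is a chain.
\end{enumerate}

\begin{lemma}
\label{lem:zigzag}
Let $(a,b)$ be a zigzag pair of~$P$, and let $(y_1,\ldots,y_m)$ be a Hamiltonian path in the cover graph of~$a^\downarrow$.
Then the cover graph of~$P$ has a Hamiltonian path that starts at~$y_1$, and that ends at~$y_m$ if $m$ is even.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.8cm,y=0.45cm]
\draw[gray] (1,0)--(4,0);
\draw[gray] (1,4)--(4,4);
\draw[very thick] (1,0)--(1,4)--(2,4)--(2,0)--(3,0)--(3,4)--(4,4)--(4,0);
\foreach \x in {1,2,3,4} {
  \node[below=2pt] at (\x,0) {$y_{\x}$};
  \node[above=2pt] at (\x,4) {$u(y_{\x})$};
}
\foreach \x/\y in {1/0,1/2,1/4,2/0,2/4,3/0,3/1.33,3/2.67,3/4,4/0,4/2,4/4} {
  \fill (\x,\y) circle (2.2pt);
}
\node at (0.3,0) {$a^\downarrow$};
\node at (0.3,4) {$b^\uparrow$};
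\end{tikzpicture}
\caption{The path of Lemma~\ref{lem:zigzag}. The vertical lines are the chains~$C(y_i)$.}
\label{fig:zigzag}
\end{figure}

\begin{proof}
For $y\in a^\downarrow$, the interval $C(y):=[y,u(y)]$ is a chain by~(Z2), so it is a path from~$y$ to~$u(y)$ in the cover graph of~$P$.
Every $x\in P$ lies on $C(d(x))=[d(x),u(x)]$.
It lies on no other of these paths, as $y\leq x\leq u(y)$ implies $y=d(y)\leq d(x)\leq d(u(y))=y$.
Hence $C(y_1),\ldots,C(y_m)$ partition~$P$.

By~(Z1), the order-preserving maps $u:a^\downarrow\to b^\uparrow$ and $d:b^\uparrow\to a^\downarrow$ are inverse to each other, so they are isomorphisms.
Thus both $(y_1,\ldots,y_m)$ and $(u(y_1),\ldots,u(y_m))$ are paths in the cover graph of~$P$.
We obtain the desired path by traversing $C(y_1)$ upwards, $C(y_2)$ downwards, $C(y_3)$ upwards, and so on; see Figure~\ref{fig:zigzag}.
\end{proof}

\subsection{Zigzag pairs in quotients}

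The next lemma is all that we need to know about congruences.

\begin{lemma}
\label{lem:image}
Let $\varphi:L\to M$ be a surjective lattice homomorphism, and let $(a,b)$ be a zigzag pair of~$L$.
Then $(\varphi(a),\varphi(b))$ is a zigzag pair of~$M$, and $\varphi(a)^\downarrow=\varphi(a^\downarrow)$.
\end{lemma}

\begin{proof}
For $p\leq q$ in~$L$ we have
\begin{equation}
\label{eq:interval}
\varphi([p,q])=[\varphi(p),\varphi(q)],
\end{equation}
because if $\varphi(z)$ lies in the right-hand side, then $(z\join p)\meet q\in[p,q]$ has the same image as~$z$.
Taking $p=\min L$ and $q=a$ gives $\varphi(a^\downarrow)=\varphi(a)^\downarrow$.

Let $d'$ and~$u'$ be the maps on~$M$ defined by $\varphi(a)$ and~$\varphi(b)$.
As $\varphi$ preserves meets and joins, we have $d'\circ\varphi=\varphi\circ d$ and $u'\circ\varphi=\varphi\circ u$.
Every element of~$M$ has the form~$\varphi(x)$, so applying~$\varphi$ to~(Z1) yields~(Z1) for~$M$.
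By~\eqref{eq:interval}, the interval $[d'(\varphi(x)),u'(\varphi(x))]$ is the image of the chain $[d(x),u(x)]$.
It is therefore a chain, which is~(Z2).
\end{proof}

\subsection{Zigzag pairs in posets of regions}

In a poset of regions, the two parts of the splitting form a zigzag pair.

\begin{lemma}
\label{lem:pair}
Let $R_0$ be a canonical region of a supersolvable arrangement~$\cH$ of rank~$n\geq 2$.
Then $P:=P(\cH,R_0)$ has a zigzag pair~$(a,b)$ with $a^\downarrow=P(\cH_0,Q)$, where $Q$ is a canonical region of a supersolvable arrangement~$\cH_0$ of rank~$n-1$.
\end{lemma}

\begin{proof}
Take a splitting as in~($*$), let $Q$ be the region of~$\cH_0$ containing~$R_0$, and put $P_0:=P(\cH_0,Q)$.
Exchanging the labels positive and negative in Lemma~\ref{lem:fiber} reverses every fiber, so we may assume that $R_0=Q_0$ is on the positive side of all hyperplanes in~$\cH_1$.
Then Lemma~\ref{lem:fiber} says that $P$ is the union over all $Y\in P_0$ of chains
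\[ Y\;\subset\; Y\cup\{H_1\}\;\subset\; Y\cup\{H_1,H_2\}\;\subset\;\cdots\;\subset\; Y\cup\cH_1, \]
where the ordering of~$\cH_1$ depends on~$Y$.
Since $\cH_0$ and~$\emptyset$ belong to~$P_0$, the sets $a:=\cH_0$ and $b:=\cH_1$ belong to~$P$, and $a^\downarrow=P_0$.

For any~$X$ on the chain of~$Y$, the sets $X\cap a=Y$ and $X\cup b=Y\cup\cH_1$ belong to~$P$.
As $P$ is ordered by inclusion, they are $X\meet a$ and~$X\join b$.
So $d$ and~$u$ send each element to the bottom and to the top of its chain, which gives~(Z1).
Every element of $[Y,Y\cup\cH_1]$ intersects~$\cH_0$ in~$Y$ and thus lies on the chain of~$Y$, which gives~(Z2).
\end{proof}

\subsection{Proofs of the two theorems}

Both theorems now follow by induction on the rank~$n$.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
For $n=2$, the graph~$G(\cH)$ is itself a cycle on $2|\cH|$ vertices.
For $n\geq 3$, choose a canonical region and apply Lemma~\ref{lem:pair}.
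The cover graph of~$a^\downarrow$ is~$G(\cH_0)$, so by induction it has a Hamiltonian cycle $(y_1,\ldots,y_m)$ with $m$ even.
Lemma~\ref{lem:zigzag} gives a Hamiltonian path in~$G(\cH)$ from~$y_1$ to~$y_m$, and the edge between~$y_m$ and~$y_1$ closes it to a cycle.
By Lemma~\ref{lem:fiber}, its length is the even number $(\ell+1)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
We show that for every surjective lattice homomorphism $\varphi:L\to M$, the cover graph of~$M$ has a Hamiltonian path.
For $n=1$, the lattice~$M$ is a chain with at most two elements.
For $n\geq 2$, let $(a,b)$ be the zigzag pair of~$L$ from Lemma~\ref{lem:pair}.
By Lemma~\ref{lem:image}, $(\varphi(a),\varphi(b))$ is a zigzag pair of~$M$, and $\varphi$ restricts to a surjective homomorphism from the sublattice $a^\downarrow=P(\cH_0,Q)$ to~$\varphi(a)^\downarrow$.
By induction, the cover graph of~$\varphi(a)^\downarrow$ has a Hamiltonian path, and by Lemma~\ref{lem:zigzag} so does the cover graph of~$M$.
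\end{proof}

\begin{remark}
Hyperplanes enter the last proof only through Lemma~\ref{lem:pair}.
The conclusion of Theorem~\ref{thm:quotient} thus holds for every finite lattice that can be reduced to a single element by repeatedly choosing a zigzag pair~$(a,b)$ and passing to~$a^\downarrow$.
The lattice need not be graded, and its chains~$C(y)$ need not have equal lengths.
\end{remark}

\end{document}
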